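# A short proof of the Axenovich–Mubayi–Weber theorem on homogeneous sets in triple systems

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A set of vertices in a 3-graph $H$ is *homogeneous* if it is a clique or an independent set. Let $h(H)$ be the largest size of a homogeneous set, and let $\alpha(H)$ be the independence number. Write $h(n;f_1,\dots,f_s)$ for the minimum of $h(H)$ over all $n$-vertex 3-graphs in which no four vertices span exactly $f_i$ edges, for any $i$. Complementing $H$ replaces each $f_i$ by $4-f_i$ and preserves $h(H)$. Logarithms are to base 2.

The main theorem of Axenovich, Mubayi and Weber [1, Theorem 2] states that, for some $c>0$ and all $n>5$,

$$h(n;0,2)>cn^{1/5},\qquad h(n;0,3)>cn^{1/3},$$

$$c(n\log n)^{1/3}<h(n;1,2)<(1+o(1))\sqrt n,\qquad \tfrac12\log n\le h(n;1,3)<4(\log n)^2 .$$

We prove the following statement, which implies all six inequalities.

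**Theorem 1.** *There is $c>0$ such that for all $n>5$:*

* **(a)** $h(n;0,2)\ge \frac12\sqrt n$.
* **(b)** $h(n;0,3)\ge n/6$. *In fact, if no four vertices span exactly 0 or 3 edges, then the vertex set is a union of six cliques.*
* **(c)** $c(n\log n)^{1/3}<h(n;1,2)<(1+o(1))\sqrt n$.
* **(d)** $\frac12\log n\le h(n;1,3)<2\log n+3$.

### Previous work

The best bounds and the simplest proofs known to me are those of Axenovich, Bradač, Gishboliner, Mubayi and Weber [2]. They obtain $\Omega(\sqrt n)$ in (a), $\Omega(n)$ in (b) and $\Theta(\log n)$ in (d). They also improve the upper bound in (c) to $O(n^{1/3}\log^{4/3}n)$ using containers. That improvement is not part of the theorem of [1] and is not reproved here.

The difficulty of the theorem lies in its three polynomial lower bounds. The existing proofs rest on the following ingredients.

| Bound | Proof in [1] | Proof in [2] |
|---|---|---|
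| (a) | de Caen's Turán bound and the Erdős–Hajnal bound for $C_4$ | A classification of tight components, followed by an edge count over components |
| (b) | The Erdős–Hajnal bound for $2K_2$ | The Gyárfás–Hubenko–Solymosi theorem [5] |
| (c) | The Kostochka–Mubayi–Verstraëte theorem [6] | The same theorem |

### What is new

**One colouring replaces the structural and extremal theorems.** We colour the pairs in the common neighbourhood of two vertices and inspect triangles and 4-cycles. This proves (a) and (b) directly. It also gives the cover by six cliques, which I have not found in the literature.

**A symmetry argument gives the logarithmic factor in (c).** We prove the required case of [6] from scratch as Lemma 2. The proof in [6] extracts a linear triangle-free subhypergraph and introduces truncated weights. It controls these weights by a concentration inequality and a union bound over all independent sets. We avoid all of these steps by testing a random independent set against one *fresh* random vertex.

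From [6] we keep two ideas: random sampling, and conditioning a uniform independent set outside a neighbourhood. The second goes back to Shearer [8] and Alon [3]. The statement of Lemma 2 is known: [6] proves it under a mild restriction on the codegree, which Li and Postle [7] removed. The related short proof of Verstraete and Wilson [9], for locally sparse hypergraphs, uses a specially weighted measure that is not needed here.

The affine-plane construction in (c) is from [1], and the argument for (d) is standard (compare [1, 2]). We include both for completeness. Apart from elementary probability, the only outside result used is the prime number theorem, to choose the order of the plane. Section 5 also proves the other theorem of [1], on three forbidden sizes.

## 2. Colouring a neighbourhood

For distinct vertices $a,b$, let $N(ab)$ be the set of vertices $x$ such that $abx$ is an edge. Call a pair $xy\subseteq N(ab)$ **red** if $axy$ is an edge, and **blue** if $bxy$ is an edge. In general a pair may have neither colour or both.

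The set $\{a,b,x,y\}$ spans two edges, plus one for each colour of $xy$. For a triple $T\subseteq N(ab)$, the set $T\cup\{a\}$ spans one edge for each red pair of $T$, plus one if $T$ is an edge. The same holds for $T\cup\{b\}$ and blue.

### Proof of (a)

After complementing, every four vertices span 0, 1 or 3 edges. So every pair in $N(ab)$ has exactly one colour. A triple on which some colour occurs exactly twice must be an edge, and a triple on which some colour occurs exactly once must be a non-edge. Hence no triple has both colours, and **all pairs in $N(ab)$ have the same colour**.

We claim that every edge $abc$ contains a pair lying in no other edge. Each other vertex forms an edge with none or exactly two of $ab,ac,bc$. So if the claim fails, then after renaming $a,b,c$ there are a vertex $x$ forming edges with $ab,ac$ and a vertex $y$ forming edges with $ab,bc$. But then $cx$ is red and $cy$ is blue in $N(ab)$, a contradiction.

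Thus $H$ has at most $\binom n2$ edges. Keep each vertex independently with probability $p=n^{-1/2}$, and delete one vertex from each surviving edge. This leaves an independent set of expected size at least
$$pn-p^3\binom n2\ge\tfrac12\sqrt n. \qquad\square$$

### Proof of (b)

After complementing, every four vertices span 0, 2 or 3 edges. We may assume that there is an edge $abc$. Since no four vertices span exactly one edge,
$$V(H)=N(ab)\cup N(ac)\cup N(bc).$$
So it suffices to show that **every set $N(ab)$ is a union of two independent sets**.

No pair in $N(ab)$ has both colours. For a triple $T\subseteq N(ab)$:

* **(i)** if some colour does not occur on $T$, then $T$ is a non-edge;
* **(ii)** if some colour occurs exactly once on $T$, then $T$ is an edge.

Consequently there is no 4-cycle with alternating colours, and neither colour graph contains an induced $2K_2$ (two disjoint edges). Indeed, by (ii), either configuration would span four edges of $H$. By (i), it is enough to cover $N(ab)$ by a set with no red pair and a set with no blue pair.

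Let $R(x)$ and $B(x)$ be the red and blue neighbourhoods of $x\in N(ab)$, and put
$$P=\{x: B(x)\text{ contains a red pair}\},\qquad Q=\{x: R(x)\text{ contains a blue pair}\}.$$
Suppose that $xy\subseteq P$ is red. A red pair in $B(x)$ cannot form an induced red $2K_2$ with $xy$, so there is $u\in B(x)\cap R(y)$. Symmetrically, there is $w\in B(y)\cap R(x)$. Then $xuyw$ is an alternating 4-cycle, a contradiction. So $P$ has no red pair, and likewise $Q$ has no blue pair. If $N(ab)=P\cup Q$, we are done.

Otherwise fix $x\in N(ab)\setminus(P\cup Q)$. Then $R(x)$ has no blue pair and $B(x)$ has no red pair. The remaining set $U=N(ab)\setminus(R(x)\cup B(x))$ has no coloured pair, since such a pair together with $x$ would satisfy the hypotheses of both (i) and (ii).

No $u\in U$ has both a blue neighbour in $R(x)$ and a red neighbour in $B(x)$, since this would give an alternating 4-cycle through $x$. Add $u$ to $R(x)$ if it has no blue neighbour there, and to $B(x)$ otherwise. Doing this for every $u\in U$ gives the required cover. $\square$

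## 3. The logarithmic factor

**Lemma 2.** *Let $H$ be an $n$-vertex 3-graph in which every pair lies in at most $d$ edges, where $d\ge1$. If $t=n/d$ exceeds a suitable absolute constant, then $\alpha(H)\ge\frac1{10}\sqrt{t\log t}$.*

*Proof.* Put $\alpha=\alpha(H)$ and $m=\lfloor t^{5/9}\rfloor\le n/2$. Choose a uniformly random set $X$ of $m-1$ vertices. Given $X$, choose independently

* a set $J$, uniformly among all independent subsets of $X$;
* a vertex $v$, uniformly among the vertices outside $X$.

Let $Z$ be the number of pairs in $J$ that form an edge with $v$. Thus $Z=0$ exactly when $J\cup\{v\}$ is independent.

**The mean of $Z$.** The set $J$ has at most $\binom\alpha2$ pairs. Each forms an edge with at most $d$ of the at least $n/2$ choices of $v$. Hence
$$\mathbb E Z\le\alpha^2/t. \tag{1}$$

**An upper bound on $\mathbb P(Z=0)$.** Let $i(Y)$ be the number of independent subsets of a set $Y$, and let $i_v(Y)$ be the number that contain $v$. For $Y=X\cup\{v\}$ we have $i(Y)\le2i(X)$, so
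$$\mathbb P(Z=0\mid X,v)=\frac{i_v(Y)}{i(X)}\le\frac{2\,i_v(Y)}{i(Y)}.$$
Given $Y$, the vertex $v$ is uniform in $Y$. Also $\sum_{u\in Y}i_u(Y)\le\alpha\, i(Y)$. Averaging gives
$$\mathbb P(Z=0)\le 2\alpha/m. \tag{2}$$

**A lower bound on $\mathbb P(Z=0)$.** Call $(X,v)$ *good* if no distinct vertices of $X$ form with $v$ one of the edge configurations
$$\{vxy,\ vxz\},\qquad\{vxy,\ xyz\},\qquad\{vxx',\ vyy',\ xyz\}.$$
For fixed $v$, the numbers of these configurations in $H$ are at most $nd^2$, $nd^2$ and $n^2d^3$, respectively. Given $v$, any $j$ specified vertices lie in $X$ with probability at most $(m/n)^j$. So for large $t$, the probability that $(X,v)$ is not good is at most
$$\frac{2m^3}{t^2}+\frac{m^5}{t^3}\le2t^{-1/3}+t^{-2/9}\le\frac12 .$$

Fix a good $(X,v)$. Let $M$ be the set of pairs in $X$ that form an edge with $v$, and let $W$ be their union. The absence of the first configuration makes $M$ a matching. The absence of the other two ensures that every edge inside $X$ has at most one vertex in $W$.

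Condition also on $J_0=J\setminus W$, and call $w\in W$ *free* if $J_0\cup\{w\}$ is independent. For $A\subseteq W$, the set $J_0\cup A$ is independent exactly when all vertices of $A$ are free. So $J\cap W$ is a uniformly random subset of the free vertices.

If $s$ pairs of $M$ have both ends free, then $Z$ has conditional distribution $\mathrm{Bin}(s,1/4)$. Its conditional mean is $s/4$, and it vanishes with probability $(3/4)^s\ge4^{-s/4}$. Jensen's inequality and $\mathbb P(\text{good})\ge\frac12$ now give
$$\mathbb P(Z=0)\ge\tfrac12\cdot4^{-\mathbb E[Z\mid\text{good}]}\ge\tfrac12\cdot4^{-2\mathbb EZ}. \tag{3}$$

**Conclusion.** By (1), (2) and (3),
$$\alpha\ge\frac m4\,2^{-4\alpha^2/t}.$$
If $\alpha<\frac1{10}\sqrt{t\log t}$, this yields $\alpha\ge\frac14\lfloor t^{5/9}\rfloor\,t^{-1/25}$. Since $\frac59-\frac1{25}>\frac12$, that is a contradiction for large $t$. $\square$

### Proof of (c)

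After complementing, every four vertices span 0, 1 or 4 edges. Every pair in $N(ab)$ then has both colours, and hence every triple in $N(ab)$ is an edge. So, as in [1], **$N(ab)\cup\{a,b\}$ is a clique**. In particular, every pair lies in at most $k=h(H)$ edges.

If $k\ge\sqrt n$, the lower bound holds. Otherwise, for large $n$, apply Lemma 2 with $d=k$ and $t=n/k>\sqrt n$. It gives $k^3\ge\frac1{200}n\log n$. Decreasing $c$ covers the remaining values of $n$.

For the upper bound, let $p$ be the least prime with $p\ge\sqrt n$. By the prime number theorem, $p=(1+o(1))\sqrt n$. Take any $n$ points of $\mathbb F_p^2$, with the collinear triples as edges. Four points containing two edges are all collinear, so every four points span 0, 1 or 4 edges.

A clique lies on a line, so it has at most $p$ points. An independent set containing $x$ has at most one further point on each of the $p+1$ lines through $x$. Thus $h(H)\le p+2$. $\square$

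## 4. The parity case

For a graph $G$, let $T(G)$ be the 3-graph of triples that contain an odd number of edges of $G$. Every four vertices span an even number of edges of $T(G)$, because each of their pairs lies in two of their triples.

Conversely, suppose that every four vertices of $H$ span an even number of edges. Fix a vertex $v$, and let $G$ be its *link*: the graph on $V(H)$ whose edges are the pairs $xy$ with $vxy\in E(H)$. Then $v$ is isolated in $G$, and parity gives $H=T(G)$.

### Proof of (d)

The 3-graphs in question are exactly those of the form $T(G)$. Cliques and independent sets of $G$ are homogeneous in $T(G)$, so the lower bound follows from the usual Ramsey argument. Repeatedly pick a vertex of $G$ and keep the larger of its neighbourhood and non-neighbourhood among the remaining vertices. This picks at least $\lfloor\log n\rfloor+1$ vertices, each adjacent to all or none of the later ones. At least half of them form a homogeneous set.

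For the upper bound, follow Erdős and take $G$ uniformly at random. Fix a $k$-set and a vertex $x$ in it. Given the edges of $G$ at $x$, the $\binom{k-1}2$ triples of the set through $x$ are edges of $T(G)$ independently, each with probability $\frac12$. So the set is homogeneous with probability at most
$$2^{1-\binom{k-1}2}=2^{-k(k-3)/2}.$$
For $k=\lceil2\log n\rceil+3$ this is at most $n^{-k}$. Since $\binom nk<n^k$, some $G$ has $h(T(G))\le k-1<2\log n+3$. $\square$

This completes the proof of Theorem 1.

## 5. Three forbidden sizes

This section is not needed for Theorem 1. In [1], the second formula below is deduced from the classification theorem of Frankl and Füredi [4]. We obtain it directly from one link.

**Theorem 3** ([1, Theorem 3]). *For $n\ge4$,*
$$h(n;0,2,3)=n-1,\qquad h(n;0,1,3)=\begin{cases}n/2&\text{if }6\mid n,\\ \lfloor n/2\rfloor+1&\text{otherwise.}\end{cases}$$

*Proof of the first formula.* Here every four vertices span 1 or 4 edges. A clique together with one isolated vertex gives the upper bound.

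For the lower bound, take an edge $abc$. By the proof of (c), $K=N(ab)\cup\{a,b\}$ is a clique. For distinct $x,y\in K$, the clique $N(xy)\cup\{x,y\}$ contains $a$ and $b$, so it lies in $K$. Thus no edge has exactly two vertices in $K$.

If there were distinct $u,v\notin K$, then for each pair $xy\subseteq\{a,b,c\}$ exactly one of $uvx,uvy$ would be an edge. This cannot hold for all three pairs. Hence $|K|\ge n-1$. $\square$

*Proof of the second formula.* After complementing, every four vertices span 0 or 2 edges. Write $H=T(G)$, where $G$ is the link of a vertex $v$. Then $G$ has no triangle and no induced $2K_2$, since either would give four vertices spanning at least three edges. If $G$ is bipartite, the larger side of $G-v$ together with $v$ is independent and has at least $\lfloor n/2\rfloor+1$ vertices.

Otherwise a shortest odd cycle of $G$ is induced, so it has length five. Label it $(c_i)_{i\in\mathbb Z_5}$. No vertex has exactly one neighbour on the cycle, as this gives an induced $2K_2$, and no vertex has two consecutive neighbours on it. So the vertices split into the set $U$ of those with no neighbour on the cycle, and the sets $V_i$ of those whose neighbours on it are exactly $c_{i-1},c_{i+1}$. Moreover:

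* Vertices of $U$ are isolated. An edge meeting $U$ would form an induced $2K_2$ with some edge of the cycle.
* The set $V_{i-1}\cup V_{i+1}$ is independent in $G$, since all its vertices are adjacent to $c_i$.
* Any $x\in V_i$ and $y\in V_{i+1}$ are adjacent. Otherwise $xc_{i-1}$ and $yc_{i+2}$ form an induced $2K_2$.

So $G$ is a blow-up of $C_5$ together with isolated vertices. The ten sets
$$U\cup V_{i-1}\cup V_{i+1},\qquad V_i\cup V_{i-1}\cup V_{i+1}\qquad(i\in\mathbb Z_5)$$
are independent in $T(G)$ and cover each vertex five times. Hence $\alpha(H)\ge n/2$. Equality forces all ten sets to have the same size, so $|V_i|=|U|$ for all $i$, and $6\mid n$. This proves the lower bound.

For the upper bound, note that a set is independent in $T(G)$ exactly when it induces a complete bipartite or edgeless graph in $G$. To see this, split the set into the neighbours of one of its vertices and the rest. By complementation, a clique of $T(G)$ induces a disjoint union of at most two cliques in $G$. So if $G$ has no triangle and no induced $2K_2$, then every four vertices of $T(G)$ span 0 or 2 edges, and its cliques have at most three vertices. Both graphs below have this property.

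If $6\mid n$, take the blow-up above with six equal parts. An independent set of $T(G)$ meets at most three parts, so it has at most $n/2$ vertices.

For general $n$, take the graph on $\{1,\dots,n\}$ in which $i<j$ are adjacent when $i$ is odd and $j$ is even. In an independent set of $T(G)$, either all odd elements precede all even elements, or the reverse holds. So all gaps between successive elements, except possibly one, are at least 2. Such a set has at most $\lfloor n/2\rfloor+1$ elements. $\square$
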